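\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[lemma]{}
\newtheorem*{warning}{Warning}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{lemma}

\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sX}{\mathcal{X}}
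\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\bcube}{\overline{\square}}
\newcommand{\uMCor}{\mathbf{\underline{M}Cor}}
\newcommand{\uMNST}{\mathbf{\underline{M}NST}}
\newcommand{\uMDM}{\mathbf{\underline{M}DM}^{\mathrm{eff}}}
\newcommand{\CIt}{\mathbf{CI}^{\tau}}
\newcommand{\CIsp}{\mathbf{CI}^{\tau,sp}_{\mathrm{Nis}}}
\newcommand{\RSC}{\mathbf{RSC}_{\mathrm{Nis}}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}

\title[Gysin triangles and blow-ups in the modulus]{Gysin triangles and blow-ups in the modulus for reciprocity sheaves}
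\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Binda, R\"ulling and Saito proved a projective bundle formula for semipure cube invariant sheaves with $M$-reciprocity, and a Gysin triangle for centres transversal to the modulus. We settle the case of the remaining normal crossing centres, those inside the modulus, where the triangle amounts to blow-up invariance. It holds for all reciprocity sheaves if and only if the multiplicities of the modulus along the centre have nonzero sum in the base field. It holds for all cube invariant sheaves with $M$-reciprocity if and only if these multiplicities are moreover coprime.

In characteristic zero we deduce both formulas, in derived form, for reciprocity sheaves on arbitrary modulus pairs. We also remove the semipurity hypothesis, and show by examples that the other hypotheses are needed.
\end{abstract}

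\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Overview}
Pushforward maps in a cohomology theory are usually built from two computations, the projective bundle formula and the Gysin triangle. For $\A^1$-invariant sheaves with transfers both are due to Voevodsky \cite{Voe}. Differential forms and Witt vectors are not $\A^1$-invariant, but they belong to the larger category $\RSC$ of reciprocity sheaves \cite{KSY}. Such a sheaf $G$ has a canonical ramification filtration: an effective Cartier divisor $D$ on $X$ determines a subgroup $\tG(X,D)\subset G(X\setminus D)$. Binda, R\"ulling and Saito \cite[Thm.~0.1]{BRS} established the two formulas for $\tG$, and more generally for every $F$ in the category $\CIsp$ of semipure cube invariant sheaves with $M$-reciprocity. They assume that $X$ is smooth, that $|D|$ has simple normal crossings, and that the centre $Z$ of the Gysin triangle is transversal to $D$.

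A connected centre having normal crossings with $D$ is either transversal to $D$ or contained in $|D|$. In the second case the pair induced on $Z$ has empty interior. The Gysin triangle should then say that
\[
\rho^*\colon F_{(X,D)}\longrightarrow R\rho_*F_{(\tX,\rho^*D)}\tag{$*$}
\]
is an isomorphism, where $\rho\colon\tX\to X$ is the blow-up of $Z$. This is the case one needs in order to go beyond normal crossing pairs, since the resolutions of a pair are related by such blow-ups. It is raised as a question in \cite[Question~2]{KMSY1} and in the introduction of \cite{BRS}.

By \cite[Thm.~2.12]{BRS}, the map $(*)$ is an isomorphism if $Z$ lies in a single component of $D$, of multiplicity one. R\"ulling and Saito \cite[6.9]{RS3} found a counterexample in characteristic $p$, with a component of multiplicity $p$. Positive answers are known for Hodge, Witt and Hodge--Witt sheaves with suitable filtrations \cite{KeMi}, \cite{Koi}, \cite{Shi}. Koizumi \cite{Koi} gave a general sufficient condition, left continuity, for sheaves defined on pairs with $\mathbb{Q}$-divisors. Koizumi, Miyazaki and Saito \cite{KMS} attach to every reciprocity sheaf a filtration with blow-up invariant cohomology; by the counterexample just mentioned, it is in general not $\tG$. Here we determine exactly the centres for which $(*)$ is an isomorphism.

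\subsection{Cohomology of cube invariant presheaves}
Let $k$ be a perfect field. We denote by $\CIt$ the category of cube invariant modulus presheaves with $M$-reciprocity. Neither semipurity nor a sheaf condition is imposed. For $F\in\CIt$ we write $\gamma F$ for its contraction, and $F_\sX$ for the Nisnevich sheaf it generates on a modulus pair $\sX$; see \S\ref{sec:pre}.

\begin{thm}\label{thm:main}
Let $F\in\CIt$ and $\sX=(X,D)$, where $X$ is smooth and $|D|$ has simple normal crossings. Let $i\colon Z\hookrightarrow X$ be a connected smooth closed subscheme of codimension $c\geq1$ having normal crossings with $D$. Let $\rho\colon\tX\to X$ be its blow-up and $E=\rho^{-1}(Z)$.
\begin{enumerate}
\item \textup{(Projective bundle formula, Theorem \ref{thm:pbf})} If $\pi\colon P\to X$ is the projective bundle of a vector bundle of rank $n+1$, the powers of $c_1(\sO_P(1))$ induce an isomorphism
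\[\bigoplus_{r=0}^n(\gamma^rF)_\sX[-r]\xrightarrow{\simeq}R\pi_*F_{(P,\pi^*D)}.\]
\item \textup{(Gysin triangle, Theorem \ref{thm:gysin})} If $Z\not\subset|D|$, there is a canonical distinguished triangle
\[i_*(\gamma^cF)_{(Z,D_{|Z})}[-c]\to F_\sX\to R\rho_*F_{(\tX,\rho^*D+E)}\xrightarrow{+1}.\]
\item \textup{(Centres in the modulus, \S\ref{sec:modulus})} Suppose $Z\subset|D|$, and let $m_1,\dots,m_s$ be the multiplicities of the components of $D$ containing $Z$. Assume that $m_1+\dots+m_s\neq0$ in $k$. Then $(*)$ is an isomorphism in each of the following cases:
\begin{enumerate}
\item $\gcd(m_1,\dots,m_s)=1$;
\item $F=\gamma^r\tG$, with $G\in\RSC$ and $r\geq0$.
\end{enumerate}
\end{enumerate}
\end{thm}

For $F\in\CIsp$, parts (1) and (2) are the formulas of \cite[Thm.~0.1]{BRS}. The conditions in part (3) are optimal for every single centre.

\begin{thm}[see \ref{para:converse}]\label{thm:sharp}
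Fix $\sX$ and $Z\subset|D|$ as above, with $c\geq2$.
\begin{enumerate}
\item The map $(*)$ is an isomorphism for all $F=\tG$, $G\in\RSC$, if and only if $\sum m_i\neq0$ in $k$.
\item It is an isomorphism for all $F\in\CIsp$ if and only if $\sum m_i\neq0$ in $k$ and $\gcd(m_i)=1$.
\end{enumerate}
\end{thm}

Thus in characteristic zero the question of \cite{KMSY1} has a positive answer for all reciprocity sheaves. For $\CIsp$ the answer is negative, already when $D$ is twice a smooth divisor.

The proof of Theorem \ref{thm:main}(3) reduces to a toric situation. Zero-cycles on the torus act on the \v{C}ech complex of $F$ through rings of Witt vectors. This cuts the complex into pieces according to the signs of weights, much as for a coherent sheaf on a toric variety. Explicit correspondences contract all pieces but one, and the numerical conditions come from the last piece.

\subsection{Applications}
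A \emph{resolution} of a modulus pair $\sX=(X,D)$ is a proper birational morphism $f\colon X'\to X$ which is an isomorphism over $X\setminus D$, such that $X'$ is smooth and $|f^*D|$ has simple normal crossings. Put $\bR F_\sX=Rf_*F_{(X',f^*D)}$.

\begin{cor}[see \S\ref{sec:general}]\label{cor:general}
Assume $\operatorname{char}k=0$. Let $F=\gamma^r\tG$ with $G\in\RSC$ and $r\geq 0$, and let $\sX=(X,D)$ be any modulus pair.
\begin{enumerate}
\item The complex $\bR F_\sX$ is independent of the resolution. Its cohomology is representable in the category of motives with modulus of \cite{KMSY3}:
\[H^q(X,\bR F_\sX)=\Ext^q_{\uMNST}(\Z_{\rm tr}(\sX),F)=\Hom_{\uMDM}(M(\sX),F[q]).\]
\item For a projective bundle $\pi\colon P\to X$ of relative dimension $n$ we have
\[R\pi_*\bR F_{(P,\pi^*D)}\cong\bigoplus_{j=0}^n\bR(\gamma^jF)_\sX[-j].\]
\item Let $i\colon Z\hookrightarrow X$ be the closure of any smooth closed subscheme of $X\setminus D$ of pure codimension $c\geq1$. Choose a resolution on which the strict transform of $Z$ is smooth and transversal to the modulus. Let $h\colon\tX\to X$ be obtained by blowing up this strict transform, with exceptional divisor $E$. Then there is a distinguished triangle
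\[i_*\bR(\gamma^cF)_{(Z,D_{|Z})}[-c]\to\bR F_\sX\to Rh_*F_{(\tX,h^*D+E)}\xrightarrow{+1}.\]
\end{enumerate}
\end{cor}

\begin{warning}
The formulas of \cite{BRS} do not hold without any hypothesis. In \S\ref{sec:examples} we show that Theorem \ref{thm:main}(1) fails without $M$-reciprocity, that it fails for $F=\widetilde{K^M_2}$ and a singular divisor in $\A^3$, and that (2) fails for a centre tangent to $D$. Note also that we do not extend to $\CIt$ the cup product with cycles of higher codimension constructed in \cite[\S5]{BRS}.
\end{warning}

\subsection{Organization of the paper}
Section \ref{sec:pre} fixes notation and states the results we quote. The weight decomposition is constructed in \S\ref{sec:weights}. In \S\ref{sec:vanishing} we prove that \v{C}ech complexes compute cohomology in the toric case, and \S\ref{sec:gysin} deduces Theorem \ref{thm:main}(1) and (2). Part (3) is proved in \S\ref{sec:modulus}, and the corollary in \S\ref{sec:general}. The counterexamples are in \S\ref{sec:examples}.

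\section{Preliminaries}\label{sec:pre}

\subsection{Notations and conventions}
The field $k$ is perfect of characteristic $p\geq0$. A function field is a finitely generated extension of $k$. Cohomology is taken in the Nisnevich topology. Presheaves are extended by colimits to essentially smooth schemes and pairs.

\subsection{Modulus presheaves with transfers}

\begin{para}
We use the terminology of \cite[\S1]{BRS}. The interior of a modulus pair $\sX=(X,D)$ is $X^\circ=X\setminus|D|$. The morphisms $(X,D)\to(Y,E)$ in $\uMCor$ are generated by the prime finite correspondences $X^\circ\to Y^\circ$ whose normalized closure is proper over $X$ and satisfies $D\geq E$. The pairs with $X$ smooth and $|D|$ a simple normal crossing divisor form $\uMCor_{ls}$. For such a pair, $Z\subset X$ \emph{has normal crossings with} $D$ if locally there are coordinates in which $Z$ is a coordinate subspace and $|D|$ is a union of coordinate hyperplanes.

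Let $\bcube=(\P^1,\infty)$. Two morphisms $\sX\to\sY$ are \emph{homotopic} if they are the restrictions to $0$ and $1$ of a morphism $\sX\otimes\bcube\to\sY$. They then induce the same map on each $F\in\CIt$. The category $\CIt$ is stable under kernels, cokernels and filtered colimits of presheaves. It is also stable under $F\mapsto F^\sY:=F(-\otimes\sY)$, for any modulus pair $\sY$ \cite[Lem.~1.27]{Sai}.

We write $F_\sX$ for the sheaf on $X_\Nis$ associated with $U\mapsto F(U,D_{|U})$. If $\alpha\in F^\sY(X,D)$ and $\Gamma\colon(X,E)\to\sY$, we let $\alpha(\Gamma)\in F(X,D+E)$ be the pullback of $\alpha$ along
\[(X,D+E)\to(X,D)\otimes(X,E)\xrightarrow{\mathrm{id}\otimes\Gamma}(X,D)\otimes\sY.\]
It depends only on the homotopy class of $\Gamma$.
\end{para}

\begin{para}
For $a\geq0$ and $b\geq1$ put
\[\bcube^{(a,b)}=(\P^1,a\cdot0+b\cdot\infty),\qquad\sA_a=(\A^1,a\cdot0),\qquad\sA_\infty=\G_m.\]
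A \emph{standard pair} $\sU$ is a tensor product of pairs $\sA_a$ with $0\leq a\leq\infty$. Let $\sU^{(N)}$ be obtained by replacing $\sA_a$ with $\bcube^{(a,N)}$ and $\sA_\infty$ with $\bcube^{(N,N)}$. By $M$-reciprocity, $F(\sU)=\varinjlim_NF(\sU^{(N)})$.

The contraction is $\gamma F=\Ker(F^{\bcube^{(1,1)}}\to F)$, the map being evaluation at $1$. On $\CIsp$ this agrees with the definition of \cite{BRS}, by \cite[Cor.~4.5]{BRS}.
\end{para}

\begin{para}\label{para:BRS}
For $F\in\CIt$ there is a morphism $F\to F'$, with $F'\in\CIsp$, which is the Nisnevich sheafification on smooth schemes with empty modulus \cite[1.2, 1.4]{BRS}. We use the projective bundle formula and the smooth blow-up triangle for $F'$ with empty modulus \cite[Thms.~6.3, 3.1]{BRS}. We also use that
\[R^q\pr_*F'_{Y\times C}=0\quad\text{on }Y,\qquad q>0,\]
for $Y$ smooth and $C=\A^1$ or $\G_m$. This is \cite[Lem.~2.9, 2.10]{BRS} combined with $M$-reciprocity.
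\end{para}

\begin{para}\label{para:RS}
For $G\in\RSC$ put $\tG=\underline{\omega}^{\mathbf{CI}}G\in\CIsp$. Call a smooth scheme $W$ \emph{good} if it is the complement of a simple normal crossing divisor in a smooth projective scheme. The following two results, for $W$ good, enter only in Theorem \ref{thm:main}(3)(b).

\emph{Purity} \cite[Thm.~1.6]{RS1}. Let $(X,D)=\sU\otimes W$ with $\sU$ standard. A section of $G(X^\circ)$ lies in $\tG(X,D)$ as soon as it has modulus $D$ near each generic point of $D$. (The cited theorem concerns projective pairs. Apply it with large multiplicities at infinity.)

\emph{The characteristic form} \cite[Thms.~1, 2]{RS3}. Let $(X,D)=\sA_d\otimes W$ with $d\geq2$, and let $t$ be the coordinate on $\A^1$. Let $P_d$ be the blow-up of $X\times X$ in the diagonal copy of $D$, with the strict transforms of $X\times D$ and $D\times X$ removed. It is smooth and has two projections $p_1,p_2$ to $X$. The complement $\{t=0\}$ of $X^\circ\times X^\circ$ in $P_d$ is a vector bundle over $W$. If $y_j$ are local coordinates on $W$, then
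\[\tau_0=(p_2^*t-p_1^*t)/p_1^*t^d,\qquad\tau_j=(p_2^*y_j-p_1^*y_j)/p_1^*t^d\]
are fibre coordinates. For $\alpha\in\tG(\sA_d\otimes W)$ the section $p_2^*\alpha-p_1^*\alpha$ extends uniquely to $P_d$. If its restriction $\psi_d(\alpha)$ to $\{t=0\}$ vanishes, then $\alpha\in\tG(\sA_{d-1}\otimes W)$.
\end{para}

\section{Homotopies and weights}\label{sec:weights}

From now on $F\in\CIt$, unless stated otherwise. The decomposition constructed here is modelled on Bass' fundamental theorem and on the Witt vector action on $NK$-groups. For related actions in the modulus setting see \cite{Miy}, \cite{KoMi} and \cite[Lem.~2.2]{BRS}.

\subsection{A lemma on homotopies}

\begin{para}\label{para:hom}
Put $\mu_{a,b}(r)=\max(ar,-br)$. This is the multiplicity of the modulus of $\bcube^{(a,b)}$ at a point whose coordinate has valuation $r$. Fix the following data:
\begin{itemize}
\item a pair $\sX=(X,D)$ with $X$ smooth and connected, a pair $\sY=\bigotimes_{i}\bcube^{(a_i,b_i)}$, and a morphism $x=(x_i)\colon X^\circ\to Y^\circ$ with no $x_i$ identically zero;
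\item integers $u=(u_i)$, $a\geq\sum\mu_{a_i,b_i}(u_i)$ and $b\geq\max(1,\sum\mu_{a_i,b_i}(-u_i))$.
\end{itemize}
Let $f\in\sO(X^\circ)[z]$ be monic, with invertible constant term if $a>0$. Its divisor is a finite correspondence $[f]$ from $X^\circ$ to the interior of $\bcube^{(a,b)}$. Pushing it forward along $z\mapsto z^ux=(z^{u_i}x_i)$ gives a finite correspondence $[f]^ux\colon X^\circ\to Y^\circ$. The basic case is $\sY=\bcube^{(a,b)}$, $x=1$, $u=1$, where $[f]^ux=[f]$.
\end{para}

\begin{lemma}\label{lem:hom}
Let $f_0,f_1$ be two such polynomials of degree $n$, with $f_0\equiv f_1$ mod $z^a$ and $\deg(f_0-f_1)\leq n-b$. If $[f_0]^ux$ and $[f_1]^ux$ are morphisms $\sX\to\sY$, then they are homotopic.
\end{lemma}

\begin{proof}
Put $f_\lambda=f_0+\lambda(f_1-f_0)$. We show that $[f_\lambda]^ux$ is a morphism $\sX\otimes\bcube\to\sY$. Since $\sY$ is proper, only the modulus condition is at issue, and it can be checked on valuations. Let $\nu$ be a real valuation of an algebraic closure of $k(X)(\lambda)$ having a centre on $X$, and let $\zeta$ be a root of $f_\lambda$. We need
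\[M(\nu(\zeta))\leq\nu(D)+\max(0,-\nu(\lambda)),\quad\text{where }M(r)=\sum_i\mu_{a_i,b_i}(\nu(x_i)+u_ir).\]
The function $M$ is convex, with slopes in $[-b,a]$. Let $[r_-,r_+]$ be the smallest interval containing the valuations of the roots of $f_0f_1$. (A root can be zero only if $a=0$. Then $M$ is nonincreasing, and we allow $r=\infty$.) By the assumption and convexity, $M\leq\nu(D)$ on this interval.

Suppose $\nu(\zeta)=r_++\delta$ with $\delta>0$. Then $M(\nu(\zeta))\leq\nu(D)+a\delta$, so we may assume $a>0$. We have $f_j(\zeta)/f_j(0)=\prod(1-\zeta/\xi)$, where $\xi$ runs through the roots of $f_j$. The term of degree $l$ in this product has valuation at least $l\delta$. The terms of degree $<a$ agree for $j=0,1$. Hence $1/\lambda=(f_0-f_1)(\zeta)/f_0(\zeta)$ has valuation at least $a\delta$, as required.

If $\nu(\zeta)=r_--\delta$ with $\delta>0$, the same argument with $f_j(\zeta)/\zeta^n=\prod(1-\xi/\zeta)$ gives $\nu(1/\lambda)\geq b\delta$.
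\end{proof}

\subsection{The action of zero-cycles}

\begin{para}
Let $V=\Spec A$ be smooth and connected. Write $\W(A)=1+zA[[z]]$ for the ring of big Witt vectors, with unit $1-z$. Put
\[\sR(V)=\W(A)\times(\Z\oplus A^\times)\times\W(A),\]
where $A^\times$ is an ideal of square zero in the middle ring. Let $e_-,e_0,e_+$ be the units of the three factors. Each effective finite correspondence $V\to\G_m$ is of the form $[f]$. If $\deg f=n$, set
\[\cl[f]=\bigl(f(z)/f(0);\ n,(-1)^nf(0);\ z^nf(1/z)\bigr).\]
We call $(-1)^nf(0)$ the norm of $[f]$. Give $\mathbf{Cor}(V,\G_m)$ the convolution product. Then $\cl$ is a ring homomorphism to $\sR(V)$, as one checks on linear polynomials over $\overline{k(V)}$. Its image is dense for the $z$-adic topology. For disconnected $V$ we work componentwise.
\end{para}

\begin{para}\label{para:action}
Let $\sU$ be a standard pair, $T$ its open torus and $u$ a cocharacter of $T$. The action $T\otimes\sU\to\sU$ lets $\mathbf{Cor}(V,\G_m)$ act on $F(V\otimes\sU)$ through $u$. Each section comes from some $V\otimes\sU^{(N)}$. By Lemma \ref{lem:hom}, the effect of a cycle on this section depends only on the class of the cycle modulo a fixed power of $z$. So $F(V\otimes\sU)$ is a discrete $\sR(V)$-module. We write $r^u$ for the operator defined by $r\in\sR(V)$.

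These operators commute with each other, for all $u$, and with pullback along $T$-equivariant morphisms. They are compatible with pullback in $V$, and they satisfy the projection formula for finite \'etale maps in $V$. Indeed, all this holds for the correspondences.

In particular we get commuting idempotents $e^u_-$, $e^u_0$, $e^u_+$ and $e^u_{\geq0}=e^u_0+e^u_+$. For $F=\widetilde{\G_a}$ they sort monomials by the sign of their weight under $u$. We write $e\leq e'$ if $ee'=e$. The $n$-th power map of $\G_m$ induces the Frobenius $F_n$ on both copies of $\W$, and inversion exchanges the two copies. Hence
\[e^{nu}_\pm=e^u_\pm\quad(n\geq1),\qquad e^{-u}_\pm=e^u_\mp.\]
The \emph{coaction} $F(\sU)\to F^\sU(\G_m)$, $\alpha\mapsto\alpha(t^ux)$, is injective. It turns $r^u$ into the action of $r$ on the variable $t$.
\end{para}

\begin{lemma}\label{lem:one}
Let $1\leq a\leq\infty$, and let $\sR(k)$ act on $F(\sA_a)$ through $u=1$.
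\begin{enumerate}
\item The map $F(\A^1)\to F(\sA_a)$ is injective, with image $F(k)\oplus e_+F(\sA_a)$.
\item The map $F(\bcube^{(1,1)})\to F(\sA_a)$ is injective, with image $e_0F(\sA_a)$.
\item If $a<\infty$, then $e_-F(\sA_a)$ lies in the image of $F(\bcube^{(a,1)})$, and it is killed by the ideal $1+z^ak[[z]]$ of $e_-\sR(k)=\W(k)$.
\end{enumerate}
In particular $F(\sA_1)=e_{\geq0}F(\sA_a)$ for all $a\geq 1$, and $F(\sA_1)=F(\A^1)\oplus\gamma F(k)$.
\end{lemma}

\begin{proof}
Let $t$ be the coordinate. For $n\geq 1$ consider
\begin{align*}
\pi_+&=[z^{n+1}-tz^n+1]-[z^{n+1}+1]&&\colon\A^1\to\G_m,\\
\pi_0&=[z^{n+1}+(-1)^{n+1}t]-[z^n+(-1)^n]&&\colon\bcube^{(1,1)}\to\bcube^{(n,n)},\\
\pi_-&=[z^{n+1}-t^{-1}z+1]-[z^{n+1}+1]&&\colon\bcube^{(a,1)}\to\bcube^{(a,n)}\quad(a<\infty).
\end{align*}
Newton polygons show that these are morphisms. For example, if $\nu(t)>0$, the first polynomial in $\pi_-$ has one root of valuation $\nu(t)$ and $n$ roots of valuation $-\nu(t)/n$. If $\nu(t)\leq 0$ its roots are units.

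As $n\to\infty$, the class of $\pi_\ast$ tends to $e_\ast\cl(t)$. Let $\alpha\in F(\sA_a)$, and extend it to some $\sA_a^{(N)}$. By Lemma \ref{lem:hom}, $e_\ast\alpha$ is the restriction of $\alpha(\pi_\ast)$ for $n\gg0$.

If $\alpha\in F(\A^1)$, the same lemma with $a=0$ gives $\alpha(\pi_+)=\alpha-\alpha(0)$ for $n\gg0$. As $\pi_+$ takes values in $\G_m$, this proves (1). If $\alpha\in F(\bcube^{(1,1)})$, the lemma gives $\alpha(\pi_0)=\alpha$. If $\alpha$ vanishes on $\G_m$, it vanishes on some $\bcube^{(n,n)}$, so $\alpha=0$. This proves (2). The annihilation statement in (3) is Lemma \ref{lem:hom} for $\sY=\bcube^{(a,N)}$.
\end{proof}

\begin{lemma}\label{lem:add}
On $F(\sU)$ we have $e^u_{\geq0}e^{v}_{\geq0}\leq e^{u+v}_{\geq0}$. Consequently $e_0^ue^{v}_{\geq0}=e_0^ue^{u+v}_{\geq0}$.
\end{lemma}

\begin{proof}
Let $\alpha$ be fixed by $e^u_{\geq0}$ and $e^v_{\geq0}$, and put $\beta(s,t)=\alpha(s^ut^vx)\in F^\sU(\G_m^2)$. For $n\geq2$ the section $\beta(s^n,t^n)$ is fixed by $e_{\geq0}$ in each variable. By Lemma \ref{lem:one} it comes from $\sA_1\otimes\sA_1$. So $\beta(t^n,t^n)$ comes from $\sA_2$, hence from $\sA_n$. Taking the trace along $t\mapsto t^n$, we find that $n\beta(t,t)$ comes from $\sA_1$. Now take $n=2$ and $n=3$. (Coverings of coprime degrees are used similarly in \cite{Koi}.) For the last assertion, apply the first one to $(u,v)$ and to $(-u,u+v)$.
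\end{proof}

\begin{para}\label{para:symbol}
Let $\sX=(X,D)$ with $X$ smooth, and let $H\subset X$ be a smooth divisor, possibly empty. For $\alpha\in\gamma F(\sX)$ and $y\in\sO(X\setminus H)^\times$ put
\[\{\alpha,y\}=\alpha([f])\in F(X,D+H),\]
where $[f]\colon(X,H)\to\bcube^{(1,1)}$ is any effective morphism of norm $y$. One can take $f=z^n+(-1)^ny$ with $n\gg0$. Since $\alpha(1)=0$, Lemma \ref{lem:hom} with $a=b=1$ shows that the symbol is well defined and bilinear.

For $H=\emptyset$ we get a pairing $(\gamma F)_\sX\otimes\sO^\times_X\to F_\sX$. So a line bundle $L$ defines
\[c_L\colon(\gamma F)_\sX[-1]\to F_\sX\quad\text{in }D(X_\Nis),\]
naturally in $F$ and $\sX$. For $F\in\CIsp$ the iterates of $c_L$ are the cup products with the powers of $c_1(L)$, see \cite[Lem.~5.6, 5.9]{BRS}.
\end{para}

\section{Excision and a vanishing theorem}\label{sec:vanishing}

\subsection{Excision}
The next proposition is a form of the excision results of \cite{Voe} and \cite[\S2, \S5]{Sai}. We give a proof that does not use semipurity. The contraction argument in the lemma is classical, cf.\ \cite[6.7]{BLR}.

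\begin{lemma}\label{lem:finite}
Let $B$ be the henselization of a smooth scheme at a point. Let $o$ be the origin of the closed fibre of $\A^1_B$, let $t$ be the coordinate, and let $N\geq2$. There is a cofinal system of Nisnevich neighbourhoods $C$ of $o$ such that $H=\{t=0\}\subset C$ is isomorphic to $B$, and such that $C$ admits a finite surjective $B$-morphism $\phi\colon C\to\A^1_B$ with $\phi\equiv t$ mod $t^N$.
\end{lemma}

\begin{proof}
Start with any neighbourhood $C$. After shrinking, $C$ is affine and connected, $H\cong B$, and the closed fibre $C_b$ is irreducible. Embed $C$ as a dense open subset in a scheme $\bar C$ finite over $\P^1_B$. As $B$ is henselian, a closed point of $C_b\setminus\{o\}$ lifts to an effective Cartier divisor $Y\subset C$ which is finite over $B$.

Put $L_n=\sO_{\bar C}(nY-H)$. The maps $H^1(L_{n-1})\to H^1(L_n)$ are surjections of noetherian modules, hence bijective for large $n$. So some $L_n$ has a section generating it along $Y$. This section defines $\psi\colon\bar C\to\P^1_B$ with $\psi^{-1}(\infty)=Y$ as sets and $\psi(H)=0$. The map $\psi$ is nonconstant on $C_b$ and constant on the other components of $\bar C_b$.

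Let $\bar C\to\bar C'\to\P^1_B$ be its Stein factorization. The quasi-finite locus $C_0$ of $\psi_{|C}$ contains $C_b$, and it is open in $\bar C'$ by Zariski's main theorem. The complement $\Sigma=\bar C'\setminus C_0$ has finite closed fibre. So it is finite over $B$, and it is disjoint from $H$.

Choose an ample line bundle $L$ on $\bar C'$ with a section $s$ which vanishes on $\Sigma$ and generates $L$ along $H$. Its zero scheme $\Sigma'$ is again finite over $B$. For $l\gg0$ there is a section $s'$ of $L^{\otimes l}$ which generates along $\Sigma'$ and equals $ts^l$ on $NH$. Then $\phi=s'/s^l\colon\bar C'\to\P^1_B$ is finite. The open set $\phi^{-1}(\A^1_B)\subset C_0$ is the required neighbourhood.
\end{proof}

\begin{prop}\label{prop:exc}
Let $\sB=(B,D)\in\uMCor_{ls}$ and $1\leq a<\infty$. Put $N_aF=F^{\sA_a}/F^{\A^1}\in\CIt$, and let $i\colon B\to\A^1_B$ be the zero section. There is an exact sequence
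\[0\to F_{\sB\otimes\A^1}\to F_{\sB\otimes\sA_a}\to i_*(N_aF)_\sB\to0,\]
compatible with the quotient maps $F(\sB'\otimes\sA_a)\to N_aF(\sB')$ for $B'$ \'etale over $B$.
\end{prop}

\begin{proof}
We may take $B$ henselian local. Let $X$ be the henselization of $\A^1_B$ at $o$. For a $B$-scheme $Y$ with a function $t$ we abbreviate $F(Y)=F(Y,D_{|Y})$ and $F(Y,t^a)=F(Y,D_{|Y}+a\Div t)$. We must show that $F(X)\to F(X,t^a)$ is injective, and that
\begin{equation}\label{eq:exc}
F(\A^1_B,t^a)/F(\A^1_B)\to F(X,t^a)/F(X)
\end{equation}
is bijective.

\begin{claim}
Let $Y=X$ or $\A^1_B$, and let $\alpha\in F(\A^1_B,t^a)$. Let $f\in\sO(Y)[z]$ be monic, with $f=(z-t)q$ in $\sO(Y)[z]/z^a$ for a unit $q$. Then $\alpha([f])-\alpha(t)\in F(Y,t^a)$ comes from $F(Y)$.
\end{claim}

The roots of $f$ are integral, and their product is $t$ times a unit. So $[f]$ is a morphism $(Y,a\Div t)\to\sA_a$. The claim is clear if $\alpha$ comes from $F(\A^1_B)$. By Lemma \ref{lem:one} we may therefore assume that $\alpha$ comes from $\sB\otimes\bcube^{(a,1)}$. Put $h=(z-1)^a$, and lift $qh$ to a monic polynomial $q'$ of degree $\deg f+a-1$. Lemma \ref{lem:hom} gives $\alpha([f])+\alpha([h])=\alpha(t)+\alpha([q'])$. Since $[h]$ and $[q']$ are finite correspondences $Y\to\G_m$, the claim follows.

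Now take $C$ and $\phi$ as in Lemma \ref{lem:finite}, with $N=a+1$. Expanding $1/(z-t)$ shows that
\begin{equation}\label{eq:unit}
(z-\phi)/(z-t)\ \text{ is a unit of }\ \sO(X)[z]/z^a.
\end{equation}
The map $\phi$ is \'etale along $H$. Its base change along $\phi\colon X\to\A^1_B$ is therefore $X\sqcup C''$, where $C''$ maps to $C\setminus H$. For a section $\beta$ over $C$ we get
\begin{equation}\label{eq:trace}
\phi^*\phi_*\beta=\beta+\Tr_{C''/X}(\beta_{|C''})\quad\text{on }X.
\end{equation}

Suppose $\beta\in F(C)$ vanishes on $C\setminus H$. Then $\phi_*\beta$ vanishes on $\G_{m,B}$, so it is zero by Lemma \ref{lem:one}(1). By \eqref{eq:trace}, $\beta_{|X}=0$. This is the first injectivity.

Let $\beta\in F(C,t^a)$ and $\alpha=\phi_*\beta$. Modulo $F(X)$ we have $\beta\equiv\alpha(\phi)$ by \eqref{eq:trace}, and $\alpha(\phi)\equiv\alpha(t)$ by the claim and \eqref{eq:unit}. So \eqref{eq:exc} is surjective.

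Finally let $\alpha\in F(\A^1_B,t^a)$, and suppose that $\alpha_{|C}$ comes from $F(C)$. Then $\phi_*(\alpha_{|C})=\alpha([f])$ comes from $F(\A^1_B)$, where $f$ is the characteristic polynomial of $t\in\sO(C)$ with respect to $\phi$. The hypothesis of the claim for $f$ can be checked on the flat covering of $\A^1_B$ by $\G_{m,B}$ and $\phi\colon X\to\A^1_B$. On $\G_{m,B}$ it holds because $f(0)$ is a unit. On $X$ the coordinate becomes $\phi$, and $f$ becomes $(z-t)f''$ with $f''(0)$ a unit; so it holds by \eqref{eq:unit}. Hence $\alpha$ comes from $F(\A^1_B)$.
\end{proof}

\subsection{Cohomology of standard pairs}

\begin{thm}\label{thm:van}
Let $\sU$ be a standard pair with total space $U$, and let $K$ be a function field. Then $F(\sU_K)\cong R\Gamma(U_K,F_{\sU_K})$.
\end{thm}

\begin{proof}
We use Proposition \ref{prop:exc} and induction on the number of factors $\sA_a$ with $0<a<\infty$, for all $F$ at once. This reduces us to the case of empty modulus. Let $F\to F'$ be as in \ref{para:BRS}. The vanishing recalled there, applied to one factor at a time, gives $R\Gamma(U_K,F_{U_K})=F'(U_K)$.

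The kernel and the cokernel of $F\to F'$ vanish on function fields. So it suffices to prove that if $P\in\CIt$ vanishes on function fields, then so do $P^{\G_m}$ and $P^{\A^1}$. The second presheaf embeds in the first by Lemma \ref{lem:one}.

Let $\alpha\in P(\G_{m,K})$. It comes from some $\bcube^{(N,N)}_K$, and it vanishes outside the zeros of some $q\in K[z]$ with $q(0)\neq0$. Choose a monic $f_0\in K[z]$, prime to $zq$, of degree at least $2N+\deg q$. Choose $r\in K[t][z]$, of degree $<\deg q$ in $z$, such that $f_1=(z-t)f_0+z^Nr$ is congruent to $1$ modulo $q$. Lemma \ref{lem:hom} gives $\alpha=\alpha([f_1])-\alpha([f_0])$. Both correspondences avoid the zeros of $q$, so $\alpha=0$.
\end{proof}

\begin{para}\label{para:local}
Consider the triples $(X,D,Z)$ where $(X,D)\in\uMCor_{ls}$ and $Z$ has normal crossings with $D$. We fix the codimension of $Z$ and the multiplicities of $D$ along $Z$, or we omit $Z$ altogether. A \emph{coordinate triple} has $X=\A^n_K$ for a function field $K$, with $D$ supported on coordinate hyperplanes and $Z$ a coordinate subspace. Suppose that to each triple is attached a bounded complex $\sC$ on $X_\Nis$, compatibly with essentially \'etale pullback. Below, $\sC$ is always the cone of a natural map.
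\end{para}

\begin{lemma}\label{lem:local}
If $R\Gamma(X,\sC)=0$ for all coordinate triples, then $\sC=0$ for all triples.
\end{lemma}

\begin{proof}
We show that the stalk at $x\in X$ vanishes, by induction on $n=\dim\sO_{X,x}$ and for all triples at once. As $k$ is perfect, the henselization of the triple at $x$ is that of a coordinate triple $\A^n_K$ at the origin, with $K=k(x)$. By induction, the cohomology sheaves of $\sC$ on $\A^n_K$ are direct sums of sheaves supported at closed points. Hence $H^q(\A^n_K,\sC)$ is the direct sum of the stalks of $\sH^q(\sC)$ at the closed points. So these stalks vanish.
\end{proof}

Applying the lemma to Theorem \ref{thm:van}, we obtain:

\begin{cor}\label{cor:van}
For $\sX\in\uMCor_{ls}$ and $\sU$ standard, $(F^\sU)_\sX\cong R\pr_*F_{\sX\otimes\sU}$.
\end{cor}

\section{The projective bundle formula and the Gysin triangle}\label{sec:gysin}

In this section $\sX=(X,D)\in\uMCor_{ls}$, and $i\colon Z\hookrightarrow X$ is smooth of codimension $c$ and transversal to $D$. We keep the notation $\rho$, $E$, and write $i_E\colon E\to\tX$ and $\rho_E\colon E\to Z$. The pairs $\sZ$, $\tilde\sX$, $\sE$ carry the pullback of $D$.

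\begin{thm}\label{thm:pbf}
\begin{enumerate}
\item Let $\pi\colon P\to X$ be a projective bundle of relative dimension $n$. The maps $(c_{\sO(1)})^r\circ\pi^*$ induce an isomorphism
\[\bigoplus_{r=0}^n(\gamma^rF)_\sX[-r]\xrightarrow{\simeq}R\pi_*F_{(P,\pi^*D)}.\]
\item Restriction to $E$ induces an isomorphism
\[\mathrm{cone}(F_\sX\to R\rho_*F_{\tilde\sX})\xrightarrow{\simeq}i_*\,\mathrm{cone}(F_\sZ\to R\rho_{E*}F_\sE).\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $Y$ be a smooth toric variety and $\sB$ a standard pair. Applying Theorem \ref{thm:van} to the affine toric covering of $Y$, we get
\[R\Gamma(Y_K,(F^\sB)_{Y_K})\xrightarrow{\simeq}R\Gamma(Y\times B_K,F_{Y\otimes\sB_K}),\]
compatibly with pullbacks and with the maps $c_L$. In (1) we may assume that $P$ is trivial. By Lemma \ref{lem:local} and this isomorphism, it suffices to treat global cohomology with $D=\emptyset$, for $X=\Spec K$ in (1) and for $(X,Z)=(\A^c_K,0)$ in (2).

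These statements do not change when $F$ is replaced by the sheaf $F'$ of \ref{para:BRS}. For the terms $\gamma^rF(K)$ this follows from Theorem \ref{thm:van}, because they are natural direct summands of $F(\G^r_{m,K})$ by Lemma \ref{lem:one}. We conclude by \cite[Thms.~6.3, 3.1]{BRS}.
\end{proof}

\begin{lemma}\label{lem:res}
Suppose $c=1$. There is a unique exact sequence
\[0\to F_\sX\to F_{(X,D+Z)}\xrightarrow{\res}i_*(\gamma F)_\sZ\to0\]
such that $\res\{\alpha,t\}=\alpha_{|Z}$ for local sections $\alpha$ of $(\gamma F)_\sX$ and local equations $t$ of $Z$. Its connecting map $g_Z$ satisfies $g_Z\circ i^*=\pm c_{\sO(Z)}$.
\end{lemma}

\begin{proof}
The class of $\{\alpha,t\}$ modulo $F_\sX$ does not depend on $t$. The first assertion is local, so we may assume $\sX=\sZ\otimes\A^1$ with $Z$ henselian local. Since $N_1F=\gamma F$, Proposition \ref{prop:exc} provides an exact sequence. The formula holds for it when $\alpha$ is pulled back from $Z$, and these symbols generate the quotient. This gives uniqueness. It also shows that $\res$ commutes with base change, and with the substitution $t\mapsto st$ for a unit $s$ on the base.

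Let $\alpha$ be defined on a Nisnevich neighbourhood of $Z\times0$. Over the base $\sZ\otimes\A^1_s$ form $r=\res\{\alpha(st),t\}$. By Corollary \ref{cor:van}, $r\in\gamma F(\sZ\otimes\A^1)$. Where $s$ is invertible, $r=\res\{\alpha(st),st\}=r(1)$. So $r$ is constant by Lemma \ref{lem:one}(1), and $\res\{\alpha,t\}=r(1)=r(0)=\alpha_{|Z}$.

For the last assertion, let $j\colon X\setminus Z\to X$. Tensor $(\gamma F)_\sX$ with the stalkwise split sequence $0\to\sO^\times\to j_*\sO^\times\to i_*\Z\to0$. The symbol maps the resulting exact sequence to ours.
\end{proof}

\begin{thm}\label{thm:gysin}
The residue along $E$, followed by the projection onto the top summand of Theorem \textup{\ref{thm:pbf}(1)}, identifies the cone $Q$ of $F_\sX\to R\rho_*F_{(\tX,\rho^*D+E)}$ with $i_*(\gamma^cF)_\sZ[1-c]$.
\end{thm}

\begin{proof}
As in \cite[Thm.~7.16]{BRS}, we reduce to the divisor $E$. Let $Q_0$ be the cone of $F_\sX\to R\rho_*F_{\tilde\sX}$. Lemma \ref{lem:res} gives a distinguished triangle
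\[Q_0\to Q\to i_*R\rho_{E*}(\gamma F)_\sE\xrightarrow{+1}.\]
By Theorem \ref{thm:pbf}, $\sH^r(Q_0)=i_*R^r\rho_{E*}F_\sE$ for $1\leq r\leq c-1$, and the other cohomology sheaves of $Q_0$ vanish. So it suffices to show that the connecting maps
\[i_E^*\circ g_E\colon R^r\rho_{E*}(\gamma F)_\sE\to R^{r+1}\rho_{E*}F_\sE,\qquad0\leq r\leq c-2,\]
are isomorphisms. We may assume $\sX=\sZ\otimes\A^c$. Then $i_E$ has a retraction $q\colon\tilde\sX\to\sE$ over $Z$. On cohomology over $Z$ we get
\[i_E^*g_E=i_E^*g_Ei_E^*q^*=\pm i_E^*c_{\sO(E)}q^*=\mp c_{\sO_E(1)}.\]
By Theorem \ref{thm:pbf}(1) this is, up to sign, the identity of $(\gamma^{r+1}F)_\sZ$.
\end{proof}

\section{Cohomology of a blow-up centred in the modulus}\label{sec:modulus}

\subsection{Two lemmas on toric pairs}
Let $T=\G_m^c$, with cocharacter lattice $\Lambda$, and fix a character $x^m$. Let $\sigma$ be a cone spanned by part of a basis of $\Lambda$, with $m\geq0$ on $\sigma$. Then $\sU_\sigma=(U_\sigma,\Div x^m)$ is a standard pair. Its interior is the toric variety of $\sigma\cap m^\perp$.

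\begin{lemma}\label{lem:move}
Let $\sigma'\subset\sigma$ be two such cones, with $\sigma\cap m^\perp\subset\sigma'$. Let $u\in\Lambda\cap m^\perp$ and $n\geq1$. Let $x^y$ be a character with $y\geq0$ on $\sigma$ and $y=0$ on $\sigma\cap m^\perp$. Assume that
\[\xi+\tfrac1n\langle y,\xi\rangle u\in\sigma'\quad\text{for all }\xi\in\sigma.\]
Then $j\colon\sU_{\sigma'}\to\sU_\sigma$ induces an isomorphism $e^u_-F(\sU_\sigma)\cong e^u_-F(\sU_{\sigma'})$.
\end{lemma}

\begin{proof}
The two pairs have the same interior, and $x^y$ is invertible on it. For $l\geq2$ put
\[f_1=z^{nl}+x^{ly}(1-z),\qquad f_0=z^{nl}+x^{ly}.\]
A real valuation of $\overline{k(T)}$ centred on $U_\sigma$ determines a vector $\xi\in\sigma$. All roots $\zeta$ of $f_0f_1$ have valuation $\langle y,\xi\rangle/n$. So the vector attached to the point $\zeta^ux$ lies in $\sigma'$. Hence the functions on $U_{\sigma'}$, evaluated at $\zeta^ux$, are integral over $\sO(U_\sigma)$. Moreover $(\zeta^ux)^m=x^m$. Thus $[f_0]^ux$ and $[f_1]^ux$ are morphisms $\sU_\sigma\to\sU_{\sigma'}$.

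Put $\psi_l=[f_1]^ux-[f_0]^ux$. As $l\to\infty$, the class of $[f_1]-[f_0]$ tends to $e_-$. Let $\alpha\in F(\sU_\sigma)$ and $\alpha'\in F(\sU_{\sigma'})$. Applying Lemma \ref{lem:hom} with targets $\sU_\sigma^{(N)}$ and $\sU_{\sigma'}^{(N)}$, we get
\[\psi_l^*j^*\alpha=e^u_-\alpha,\qquad j^*\psi_l^*\alpha'=e^u_-\alpha'\qquad(l\gg0).\]
Since $j^*$ commutes with $e^u_-$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:pure}
Assume that $m$ is primitive. Let $v$ be a generator of $\sigma$ with $h=\langle m,v\rangle>0$. If $\alpha\in e^v_-F(\sU_\sigma)$ is fixed by $e^u_0$ for all $u\in\Lambda\cap m^\perp$, then $h^c\alpha=0$.
\end{lemma}

\begin{proof}
Let $\theta\in e_-\sR(k)=\W(k)$ be the Witt vector $1-z^h=V_h(1)$. By Lemma \ref{lem:one}(3), $\theta^v$ kills $F(\sU_\sigma)$. So it suffices to show that $(\theta^v-he^v_-)^c\alpha=0$.

Put $P=F^{\sU_\sigma}$. By the coaction we may replace $\alpha$ with $\beta(t)=\alpha(tx)\in P(T)$. Choose coordinates $t_1=t^m,t_2,\dots,t_c$ on $T$. By the assumption and Lemma \ref{lem:one}(2), $\beta$ lies in
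\[P\bigl(\G_m\otimes(\bcube^{(1,1)})^{\otimes(c-1)}\bigr)=\bigoplus_{J\subset\{2,\dots,c\}}\gamma^{|J|}P(\G_m).\]
The summand indexed by $J$ consists of the iterated symbols $\{\beta'(t_1),(t_j)_{j\in J}\}$. Pull such a symbol back along $(s,t)\mapsto st$. By bilinearity we get $\{\beta'(s_1t_1),(t_j)_{j\in J}\}$, plus symbols in which fewer of the $t_j$, $j\geq 2$, occur.

Hence zero-cycles on $T$ preserve the filtration by $|J|$, which has $c$ steps. On the graded pieces they act through their image under $t_1\colon T\to\G_m$. Since $t_1\circ v$ is the $h$-th power map, $\theta^v-he_-^v$ acts there as $F_hV_h(1)-h=0$ in $e_-\sR(k)$.
\end{proof}

\subsection{Reduction to one weight}

\begin{para}\label{para:cube}
We turn to Theorem \ref{thm:main}(3), and may assume $c\geq2$. By Lemma \ref{lem:local} it suffices to treat global cohomology for
\[\sX=(\A^c,\Div x^m)\otimes\sB_K,\qquad Z=0\times B_K,\]
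with $\sB$ standard. Here $m=(m_1,\dots,m_c)$, and $m_i=0$ for $i>s$. Let $v_1,\dots,v_c$ be the standard basis of $\Lambda$, and put
\[w=\sum v_i,\qquad d=\langle m,w\rangle=\sum m_i,\qquad u_i=m_iw-dv_i.\]
The $u_i$ span $m^\perp$ over $\mathbb{Q}$, and $\sum u_i=0$.

Write $[c]=\{1,\dots,c\}$. For $I\subsetneq[c]$ let $\sigma_I$ be spanned by $w$ and the $v_i$ with $i\in I$. Let $\sigma_{[c]}$ be spanned by all $v_i$. Put $\sU_I=\sU_{\sigma_I}$. The $\sU_I$ with $I\neq[c]$ are the intersections of the standard charts of the blow-up of $\A^c$. By Theorem \ref{thm:van}, the cohomology of the cone of $(*)$ is computed by the total complex $\Delta$ of the cube
\[I\longmapsto F(\sU_I\otimes\sB_K).\]
The torus $T$ acts on all $\sU_I$, so the idempotents of \ref{para:action} act on this cube. Put
\[\epsilon=\prod_ie^{u_i}_{\geq0},\qquad\eta=\epsilon\,e^w_-.\]
Each $u\in\Lambda\cap m^\perp$ has a positive multiple which is a combination of the $u_i$ with nonnegative integer coefficients. The same holds for $-u$. So Lemma \ref{lem:add} gives
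\begin{equation}\label{eq:eps}
\epsilon\leq e^u_0\quad\text{if }\langle m,u\rangle=0,\qquad\epsilon\,e^v_-=\eta\quad\text{if }\langle m,v\rangle>0.
\end{equation}
For the second formula, note that $dv-\langle m,v\rangle w\in m^\perp$.
\end{para}

\begin{prop}\label{prop:weight}
For every $F\in\CIt$ and every $m\neq0$, the inclusion $\eta\Delta\to\Delta$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Replacing $F$ with $F^{\sB_K}$, we may omit $\sB_K$. A direct summand of the cube has acyclic total complex if, for some $i$, all its edges $F(\sU_{I\cup i})\to F(\sU_I)$, $i\notin I$, are isomorphisms. Let $\tau_i$ be the cone spanned by the $v_j$ with $j\neq i$.

\emph{1st step: $e^{u_i}_-\Delta$ is acyclic if $m_i>0$.} Apply Lemma \ref{lem:move} to $\sigma_I\subset\sigma_{I\cup i}$, with $u=u_i$ and $n=d$. Take $y$ equal to $1$ on $v_i$ and to $0$ on the other generators of $\sigma_{I\cup i}$. The linear map of that lemma fixes these other generators and sends $v_i$ to $(m_i/d)w$. So it has image in $\sigma_I$, and all edges in direction $i$ are isomorphisms.

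\emph{2nd step: $e^{u_i}_-\Delta$ is acyclic if $m_i=0$.} Now $e^{u_i}_-=e^{v_i}_+$. By Lemma \ref{lem:one}(1), deleting the generator $v_i$ from a cone does not change this summand. This treats the edges with $I\cup i\neq[c]$, and also the inclusion $\tau_i\subset\sigma_{[c]}$. For the last edge it remains to treat $\tau_i\subset\sigma_{[c]\setminus i}$. Here Lemma \ref{lem:move} applies with $u=u_i$, $n=d$ and $x^y=x_i$, since $w$ is sent to $w-v_i\in\tau_i$.

These two steps show that $(1-\epsilon)\Delta$ is acyclic.

\emph{3rd step: $(\epsilon-\eta)\Delta$ is acyclic.} Choose $i$ with $m_i>0$. By \eqref{eq:eps} we have $\epsilon-\eta\leq e^{v_i}_{\geq0}e^w_{\geq0}$. By Lemma \ref{lem:one}, deleting $v_i$ or $w$ from the generators of a cone does not change this summand. This treats the edges in direction $i$ with $I\cup i\neq[c]$. It also treats both $\tau_i\subset\sigma_{[c]}$ and $\tau_i\subset\sigma_{[c]\setminus i}$, and hence the last edge.
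\end{proof}

\begin{para}
\emph{Proof of Theorem \textup{\ref{thm:main}(3)(a)}.} Here $m$ is primitive and $d\neq0$ in $k$. We show that all terms of $\eta\Delta$ vanish, using Lemma \ref{lem:pure} and \eqref{eq:eps}.

If $I\neq[c]$, then $w$ is a generator of $\sigma_I$. So $\eta F(\sU_I\otimes\sB_K)$ is killed by $d^c$. It is also a module over $\W(k)$, in which $d$ is invertible, so it is zero. The term for $I=[c]$ is killed by $m_i^c$ for all $i\leq s$, and these integers have greatest common divisor $1$. \qed
\end{para}

\subsection{The case of reciprocity sheaves}
Fix $G\in\RSC$.

\begin{lemma}\label{lem:drop}
Let $W$ be good, let $d\geq1$ be nonzero in $k$, and let $\alpha\in e_-\tG(\sA_d\otimes W)$. Then $\alpha(t^n)\in\tG(\sA_{nd-1}\otimes W)$ for all $n\geq2$.
\end{lemma}

\begin{proof}
If $d=1$ then $\alpha=0$, so assume $d\geq2$. We use the notation of \ref{para:RS}. The map $t\mapsto t^n$ lifts to $P_{nd}\to P_d$. The lift fixes $\tau_j$ for $j\geq1$, and it pulls $\tau_0$ back to $((t+t^{nd}\tau_0)^n-t^n)/t^{nd}$. The latter is divisible by $t$. So $\psi_{nd}(\alpha(t^n))$ is a pullback of the restriction $\beta$ of $\psi_d(\alpha)$ to $\{t=\tau_0=0\}$.

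By Lemma \ref{lem:one}(3), the zero-cycle $[z^d-1]$ kills $\alpha$. This cycle is the \'etale group of $d$-th roots of unity. The group acts on $P_d$ through the variable $t$, and it acts trivially on $\{t=\tau_0=0\}$. Taking the trace of $p_2^*\alpha-p_1^*\alpha$ over the group and restricting, we get $d\beta=0$.

Hence $d\cdot\alpha(t^n)\in\tG(\sA_{nd-1}\otimes W)$ by \ref{para:RS}. As $d$ is invertible in $\W(k)$, we may apply this to $\alpha/d$.
\end{proof}

\begin{para}
\emph{Proof of Theorem \textup{\ref{thm:main}(3)(b)}.} The presheaf $\gamma^r\tG$ is a direct summand of $\tG^{\sA_1^{\otimes r}}$. Enlarging $\sB$, we may assume $F=\tG$. For $V$ smooth and affine put
\[\Phi_I(V)=\eta\,\tG(\sU_I\otimes\sB\otimes V).\]
Fix $i$ with $m_i>0$, and fix $I\not\ni i$. The pairs $\sU_I$ and $\sU_{I\cup i}$ have the same interior, so $\Phi_{I\cup i}(V)\subset\Phi_I(V)$ by semipurity. By Proposition \ref{prop:weight} it suffices to prove equality for a cofinal system of models $V$ of $K$.

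\emph{1st case: $V$ is good.} Let $\alpha\in\Phi_I(V)$. By purity (\ref{para:RS}) we only have to check the modulus condition at the generic points of the modulus of $\sU_{I\cup i}\otimes\sB\otimes V$. It is known at all of them except the one belonging to $v_i$.

Put $W=T\times B^\circ\times V$, and for $v\in\Lambda$ put $\alpha_v=\alpha(t^vx)\in G(\G_m\times W)$. Then $\alpha_w\in e_-\tG(\sA_d\otimes W)$. Choose $n\geq2$ nonzero in $k$. By Lemma \ref{lem:drop},
\[\alpha_{nm_iw}\in\tG(\sA_{nm_id-1}\otimes W).\]
By \eqref{eq:eps} this section is fixed by $e_0^{-nu_i}$. So Lemma \ref{lem:one} shows that $\alpha(t^{nm_iw}t'^{-nu_i}x)$ lies in $\tG(\sA_{nm_id-1}\otimes\sA_1\otimes W)$. Now set $t'=t$. As $m_iw-u_i=dv_i$, we obtain
\[\alpha_{ndv_i}\in\tG(\sA_{ndm_i}\otimes W).\]
The trace along $t\mapsto t^{nd}$ gives $nd\cdot\alpha_{v_i}\in\tG(\sA_{m_i}\otimes W)$. Since $nd$ is invertible on $\Phi_I(V)$, we may apply this to $\alpha/nd$, and get $\alpha_{v_i}\in\tG(\sA_{m_i}\otimes W)$. Restricting to $x_i=1$ gives the missing modulus condition.

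For $p=0$ every smooth affine scheme is good by Hironaka's theorem, and the proof is complete.

\emph{2nd case: $p>0$.} By \cite[Thm.~1]{Ked}, every smooth connected $k$-scheme of dimension $r$ has a dense open subset $V$ with a finite \'etale map $\phi\colon V\to\A^r$. Let $p_1,p_2$ be the projections of $V'=V\times_{\A^r}V$, and let $\alpha\in\Phi_I(V)$. We let Witt vectors act through $w$, as in \ref{para:action}. Their action on $p_2^*\alpha$ factors through a truncation $\W_N(\sO(V'))$.

Truncated Witt vectors commute with \'etale base change (\cite{vdK}, \cite[Cor.~9.4]{Bor}). So $\W_N(\sO(V))^{\otimes2}\to\W_N(\sO(V'))$ is surjective. Choose $\lambda_j,\mu_j\in\W(\sO(V))$ such that $\sum p_1^*\lambda_j\cdot p_2^*\mu_j$ is the idempotent of the diagonal in $\W_N(\sO(V'))$. Then
\[\alpha=p_{1*}\Bigl(\sum_jp_1^*\lambda_j\cdot p_2^*(\mu_j\alpha)\Bigr)=\sum_j\lambda_j\cdot\phi^*\phi_*(\mu_j\alpha).\]
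As $\A^r$ is good, $\phi_*(\mu_j\alpha)\in\Phi_I(\A^r)=\Phi_{I\cup i}(\A^r)$. Hence $\alpha\in\Phi_{I\cup i}(V)$. \qed
\end{para}

\section{Application to general modulus pairs}\label{sec:general}

\begin{proof}[Proof of Corollary \ref{cor:general}]
Call \emph{tower} a composition of blow-ups whose centres lie in the modulus and have normal crossings with it. In characteristic zero, Theorem \ref{thm:main}(3)(b) applies to each step of a tower. Let $X_2\to X_1$ be a morphism of resolutions of $\sX$. It is dominated by the blow-up of an ideal cosupported in the modulus. By Hironaka's principalization theorem there is therefore $X_3\to X_2$ such that $X_3\to X_1$ is a tower. Likewise there is $X_4\to X_3$ such that $X_4\to X_2$ is a tower.

Let $C_j$ be the complex on $X$ defined by $X_j$. In $C_1\to C_2\to C_3\to C_4$ both compositions of two consecutive maps are isomorphisms. So all three maps are isomorphisms. Any two resolutions are dominated by a third, and the independence follows.

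By \cite[Thm.~2]{KMSY1}, $\Ext^q_{\uMNST}(\Z_{\rm tr}(\sX),F)$ is the colimit of the groups $H^q(X',F_{(X',f^*D)})$, over the proper birational $f\colon X'\to X$ which are isomorphisms over $X^\circ$. Resolutions are cofinal among these, which gives the first equality in (1). These groups are cube invariant in $\sX$ by \cite[Thm.~9.3]{Sai}, applied to a resolution. The category $\uMDM$ is the localization of $D(\uMNST)$ at the maps $\Z_{\rm tr}(\sX\otimes\bcube)\to\Z_{\rm tr}(\sX)$. Thus $F$ is a local object, which gives the second equality.

For (2) and (3), apply $Rf_*$ to Theorem \ref{thm:main}(1) and (2) on the resolution $X'$. Here $P\times_XX'$ is a resolution of $(P,\pi^*D)$, and the strict transform of $Z$ is a resolution of $(Z,D_{|Z})$. A resolution as in (3) exists by embedded resolution of singularities.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Failure of blow-up invariance}
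We write $\Omega^q$ for the reciprocity sheaf of differential forms over $k$, see \cite[11.1]{BRS}. Its transfer along a finite surjective map of smooth schemes $W\to V$ is $\sO_V$-linear.

\begin{lemma}\label{lem:ex}
Let $g\geq2$, let $\sY=(Y,E)$ be a proper modulus pair, and let $\omega\in\Omega^q(Y^\circ)$. Assume that $\omega_{|W}$ is a section of $\Omega^q_W(D')$ whenever $W$ is smooth and connected, $W\to Y$ meets $Y^\circ$, and $gD'\geq E_{|W}$. Then there is a subsheaf $F\subset\underline{\omega}^*\Omega^q$ in $\CIsp$ such that $\omega\in F(\sY)$ and
\begin{equation}\label{eq:bound}
F_{(V,gD')}\subset\Omega^q_V(D')
\end{equation}
for all smooth $V$ and all effective divisors $D'$.
\end{lemma}

\begin{proof}
Let $F_0$ be the image of $\omega\colon\Z_{\rm tr}(\sY)\to\underline{\omega}^*\Omega^q$. It is semipure and has $M$-reciprocity. Consider a prime correspondence $(V,gD')\to\sY$. Outside codimension two in $V$, its normalized closure is smooth and finite over $V$. So the assumption and the linearity of the transfer give \eqref{eq:bound} for $F_0$.

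Let $\alpha=\sum t^j\alpha_j+\sum t^jdt\wedge\alpha_j'$ lie in $F_0(V\otimes\bcube)$. Both $t=s^{-1}$ and $t=s^{-g}$ define morphisms $\sA_g\to\bcube$. So both pullbacks of $\alpha$ have at most a simple pole at $s=0$. The first condition gives $\alpha_j'=0$ for all $j$. The second then gives $\alpha_j=0$ for $j\geq1$. By semipurity, $F_0$ is cube invariant.

Let $F$ be its sheafification. It lies in $\CIsp$ by \cite[Thm.~10.1]{Sai}. It agrees with $F_0$ on henselian discrete valuation rings, see \cite[1.2]{BRS}. So it satisfies \eqref{eq:bound}.
\end{proof}

\begin{para}\label{para:converse}
\emph{Proof of Theorem \textup{\ref{thm:sharp}}.} It remains to prove necessity. As in \cite[6.9]{RS3}, the obstruction comes from the Hodge cohomology of the exceptional fibres. Shrinking $X$ around the generic point of $Z$, we may assume that $Z=V(x_1,\dots,x_c)$ and $D=\Div x^m$, for a smooth map $x\colon X\to\A^c$. For a common divisor $g\geq1$ of the $m_i$ put
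\[\omega=x^{-m/g}\dlog(x_2/x_1)\wedge\dots\wedge\dlog(x_c/x_1).\]
This is a \v{C}ech $(c-1)$-cocycle of $\Omega^{c-1}_{\tX}(\rho^*D/g)$ for the standard covering. Multiplied by $x^{m/g}$, it restricts on a fibre of $\rho$ to a generator of $H^{c-1}(\P^{c-1},\Omega^{c-1})$. Hence $R^{c-1}\rho_*F_{(\tX,\rho^*D)}\neq0$ for every subsheaf $F\subset\underline{\omega}^*\Omega^{c-1}$ with
\[\omega\in F(\sU_\emptyset)\qquad\text{and}\qquad F_{(\tX,\rho^*D)}\subset\Omega^{c-1}_{\tX}(\rho^*D/g).\]
Here $\sU_\emptyset=\sA_d\otimes\G_m^{c-1}$ and $d=\sum m_i$, as in \ref{para:cube}.

Suppose $d=0$ in $k$. Take $g=1$ and $F=\widetilde{\Omega^{c-1}}$. By formula (4) in the introduction of \cite{RS3}, for a smooth divisor $H$ on a smooth $V$ we have $F_{(V,nH)}\subset\Omega_V^{c-1}(nH)$, with equality if $p\mid n$. This gives both conditions.

Suppose $g=\gcd(m_i)\geq2$. Write $\sU_\emptyset^{(gN)}=(Y,gE')$. For large $N$, the form $\omega$ is a section of $\Omega^{c-1}_Y(E')$. So Lemma \ref{lem:ex} applies and provides $F$. \qed
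\end{para}

\subsection{The other hypotheses}

\begin{para}
\emph{$M$-reciprocity.} Let $F=\Z_{\rm tr}(\A^1,\emptyset)$, a semipure sheaf. Its prime sections over a modulus pair are given by monic polynomials whose coefficients are regular on the normalized total space. Hence $F(\sX\otimes(\P^1,E))=F(\sX)$ for every $E$. So $F$ is cube invariant and $\gamma F=0$.

The graph of $t+t^{-1}$ is a basis element of $F(\G_m)$ which extends over neither $0$ nor $\infty$. It defines a nonzero class in $H^1(\P^1,F)$. So the projective bundle formula fails.
\end{para}

\begin{para}
\emph{Normal crossings of $D$.} Let $X=\A^3$, $D=\{xyz+x^4+y^4+z^4=0\}$ and $F=\widetilde{K_2^M}=\underline{\omega}^*K^M_2$. We claim that $R^3\pi_*F_{\sX\otimes\P^1}\neq0$, where $\pi\colon\P^1_X\to X$.

Let $X^h$ and $S$ be the henselizations of $X$ and $D$ at the origin. Blowing up the closed point resolves $S$, and the exceptional curve is the triangle $xyz=0$. So $S$ is normal. The Gersten resolution gives an exact sequence on $\P^1_{X^h}$
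\[0\to K^M_2\to F_{\sX\otimes\P^1}\to\sO^\times_{\P^1_S}\to0.\]
The first term has no cohomology in degrees $\geq2$. So we must show that $H^3(\P^1_S,\sO^\times)\neq0$.

The group $K_{-2}$ of a normal surface is free, of rank the number of loops in the exceptional curve \cite{Wei}. So $K_{-2}(S)=\Z$. Multiplying a generator by $1-[\sO(-1)]$ gives a nonzero class in $K_{-2}(\P^1_S)$ which vanishes locally. In the Nisnevich descent spectral sequence \cite{TT}, this class is detected in $H^1(\mathcal{K}_{-1})$, $H^2(\Z)$ or $H^3(\sO^\times)$. The first group is zero because $K_{-1}$ vanishes on henselian local rings \cite{Dri}. The second is zero because $\P^1_S$ is normal. This proves the claim.
\end{para}

\begin{para}
\emph{Normal crossings of $Z$ with $D$.} Let $X=\A^2$, $D=\{y=0\}$, $Z=\{y=x^2\}$ and
\[\omega=\frac{dx\wedge dy}{y(y-x^2)}.\]
Two blow-ups resolve $D+Z$. The exceptional curves $E_1$ and $E_2$ have multiplicities $2$ and $4$, and $\omega$ is a logarithmic form twisted by $E_2$. Compactify this resolution to a pair $(Y,E)\in\uMCor_{ls}$ with large multiplicities at infinity. Then $\omega$ is a section of $\Omega^2_Y(\log E)(E')$, for an effective $E'$ with $2E'+E_{\rm red}\leq E$.

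Along a divisorial valuation $\nu$ of $W\to Y$ with $\nu(E)>0$, the pole order of $\omega$ is at most $\nu(E')+1\leq\lceil\nu(E)/2\rceil$. So Lemma \ref{lem:ex} applies with $g=2$. It gives $F\in\CIsp$ with $\omega\in F(X,D+Z)$.

We have $\sZ=(Z,D_{|Z})=\sA_2$. On $Z\setminus D$ the residue of $\omega$ is the section $\pm x^{-2}dx\wedge\dlog t$ of $\gamma F$. By \eqref{eq:bound} it does not lie in $\gamma F(\sZ)$. So the Gysin sequence on $X\setminus D$ does not extend to $X$.
\end{para}

\end{document}
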